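\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{subsection}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\Cbar}{\overline{C}_{\mathbb Z}}

\begin{document}

\title[On the Bott-Borel-Weil Theorem for Supergroups]
{\bf On the Generic Bott-Borel-Weil Theorem for Supergroups: A Proof by Counting Dimensions}
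\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} This paper gives a short proof of the analogs, due to Galban and Nakano, of Kempf's vanishing theorem and the Bott-Borel-Weil theorem for $R^{\bullet}\ind_{B}^{G}(-)$, where $B$ is a BBW parabolic subgroup of a classical supergroup $G$. The reduction to the even subgroup uses Frobenius reciprocity and one filtration of a finite-dimensional module, whose factors are identified by counting dimensions. No quotient superscheme, spectral sequence or Zuckerman functor is needed. The argument applies whenever $G_{\0}$ is connected reductive and $B_{\0}$ is a Borel subgroup. We also make a necessary correction to the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} For a complex reductive group, the Bott-Borel-Weil (BBW) theorem \cite{Bott} determines the cohomology of every line bundle on the flag variety. The cohomology lives in at most one degree, which is the length of an element of the Weyl group. For supergroups this fails in general, but the work of Penkov and of Penkov and Serganova \cite{Pen,PS} shows that concentration in one degree survives for weights far from the walls.

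Suppose that $G$ is a supergroup scheme whose Lie superalgebra $\fg$ is classical simple and not of type $P$. The {\em BBW parabolic} subgroups $B$ of \cite{GGNW} have a Levi subalgebra $\ff$ that comes from a detecting subalgebra of $\fg$. Galban and Nakano studied the modules $R^{n}\ind_{B}^{G}L_{\ff}(\lambda)$, where $L_{\ff}(\lambda)$ is a simple module for the Levi factor. Their main result \cite[Theorem 5.3.1]{GN} describes these as $G_{\0}$-modules for generic weights, and contains their analog of Kempf's vanishing theorem \cite[Theorem 5.2.2]{GN}.

The work in such a theorem lies in passing from $(G,B)$ to $(G_{\0},B_{\0})$. Penkov's method (cf. \cite[Section 3]{GS1}) filters a sheaf on the supervariety $G/B$, so it needs the construction of this quotient and the description of its structure sheaf. The proof in \cite{GN} filters the coordinate algebra of $G$ by the powers of the ideal generated by its odd part. This produces a spectral sequence, whose first page is identified by a theorem of Brundan \cite[Theorem 2.7]{Bru}, itself proved on the quotient superscheme. The same route is reported in the recent survey \cite[Section 2.3]{GrN}. There is also an algebraic method, due to Santos \cite{San} and Coulembier \cite{Cou}, in which induction is first rewritten in terms of derived Zuckerman functors on a category of infinite-dimensional modules. In \cite{Cou} the superalgebra is basic classical and the Levi subalgebra is of typical type, which excludes type $Q$ and Levi factors such as $\mathfrak{gl}(1|1)$.

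\subsection{} Our goal is to prove the theorem without any of these constructions. For a simple $G_{\0}$-module $V$, the multiplicity of $V$ in $R^{n}\ind_{B}^{G}M$ is the dimension of
$$\Ext^{n}_{B}(U(\fg)\otimes_{U(\fg_{\0})}V,\,M).$$
The first argument is {\em finite-dimensional}. It has an evident $B$-filtration whose factors are quotients of modules induced from $B_{\0}$, and a count of dimensions shows that they are the induced modules themselves. The ordinary BBW theorem then finishes the proof. The dimension count takes the place of Brundan's theorem and the geometry behind it, and no result of \cite{GN} is used.

The ingredients have precedents. Testing cohomology against a projective module is the super form of Bott's reciprocity given by Gruson and Serganova \cite[Proposition 1]{GS2} (see also \cite[Theorem 3.1.1]{GrN}). Our filtration is a finite-dimensional counterpart of Penkov's, and is of the same kind as the familiar filtration of a Verma supermodule by even Verma modules (cf. \cite[Chapter 10]{Mus}). The closest earlier treatment is \cite[Section 5]{Cou}, which studies the restriction of the cohomology to $\fg_{\0}$ together with the Kostant cohomology of projective modules. What is offered here is the short route to the theorem.

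\subsection{} One point about the statement should be made at the outset. Theorem 5.3.1 of \cite{GN} concerns the module $L_{\ff}(w\cdot\lambda)$, but its hypothesis and multiplicities are written using the weights of $L_{\ff}(\lambda)$. Its proof treats the weights of the first module as the dot translates by $w$ of those of the second. They need not be, and the printed formula is false already for $Q(2)$. We therefore prove the theorem for an arbitrary finite-dimensional $B$-module, in terms of the weights of that module. This yields the printed statement whenever the identification of weights is valid, in particular for $w=1$, and the corrected statement in all cases. For large weights we show that the printed formula holds {\em only} when the identification is valid.

Section 2 fixes conventions and lists the standard facts that are used. The filtration is constructed in Section 3, and the main theorem is proved in Section~\ref{SS:main}. The rest of Section 4 translates it into the notation of \cite{GN} and gives examples.

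\section{Overview: Conventions and Standard Facts}

\subsection{Notation} We work over ${\mathbb C}$. Throughout, $G$ is an affine algebraic supergroup scheme with $G_{\0}$ connected and reductive, and $B$ is a closed subgroup scheme such that $B_{\0}$ is a Borel subgroup of $G_{\0}$. BBW parabolics have this property \cite[Section 3.3]{GGNW}. Write $\fg=\operatorname{Lie}G$ and $\fb=\operatorname{Lie}B$, and consider the $B_{\0}$-module
$$E=\fg_{\1}/\fb_{\1}.$$
By $\Lambda^{j}(E)$ we mean the ordinary exterior power of the vector space $E$, placed in parity $j$.

Fix a maximal torus $T_{\0}$ of $B_{\0}$, with character group $X$, and take the roots of $B_{\0}$ to be negative. The set $X_{+}$ of dominant weights, the Weyl group $W_{\0}$ and the half sum $\rho$ of the positive roots all refer to $G_{\0}$. Put $w\cdot\gamma=w(\gamma+\rho)-\rho$ and
$$\Cbar=\{\gamma\in X:\ \langle\gamma+\rho,\alpha^{\vee}\rangle\geq 0\ \text{for all positive roots $\alpha$ of $G_{\0}$}\}.$$
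The set of weights of a $T_{\0}$-module $N$ is $\wt(N)$, and its character is $\ch N\in{\mathbb Z}[X]$.

\subsection{Rational modules} All modules are rational supermodules. Resolutions are taken with even maps, $\Hom$ and $\Ext$ include both parities, and parity is ignored when decomposing a $G_{\0}$-module. The functor $\ind_{B}^{G}$ is right adjoint to restriction (Frobenius reciprocity).

Let $H$ be $G$ or $B$, with Lie superalgebra $\fh$. We use the usual description of $H$-modules by Harish-Chandra pairs (see \cite{CCF,Ser}, and cf. \cite[Corollary 5.7]{BruKl}). Thus an $H$-module is an $H_{\0}$-module $N$ with an action of $\fh$ such that $\fh\otimes N\to N$ is $H_{\0}$-equivariant and $\fh_{\0}$ acts by the differential of the action of $H_{\0}$. Homomorphisms are the maps compatible with both actions.

For an $H_{\0}$-module $N$, set
$$P_{H}(N)=U(\fh)\otimes_{U(\fh_{\0})}N,$$
where $\fh$ acts by left multiplication and $H_{\0}$ acts diagonally. The functor $P_{H}$ is left adjoint to restriction from $H$ to $H_{\0}$. By the PBW theorem, the ordered products of distinct elements of a basis of $\fh_{\1}$ form a basis of $U(\fh)$ as a right $U(\fh_{\0})$-module. Hence $P_{H}$ is exact and
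\begin{equation}\label{E:dim}
\dim P_{H}(N)=2^{\dim\fh_{\1}}\dim N.
\end{equation}
Restriction to $H_{\0}$ is exact, and it preserves injectives because its left adjoint is exact. Applying the adjunction to an injective resolution of an $H$-module $M$ therefore gives
\begin{equation}\label{E:Shapiro}
\Ext^{n}_{H}(P_{H}(N),M)\cong\Ext^{n}_{H_{\0}}(N,M).
\end{equation}

The next lemma is the reciprocity of \cite[Proposition 1]{GS2}, with the same proof.

\begin{lemma}\label{L:reciprocity} If $V$ is a $G_{\0}$-module and $M$ is a $B$-module, then for all $n\geq 0$,
$$\Hom_{G_{\0}}(V,R^{n}\ind_{B}^{G}M)\cong\Ext^{n}_{B}(P_{G}(V),M).$$
\end{lemma}

\begin{proof} Let $I^{\bullet}$ be an injective resolution of $M$. The two adjunctions give isomorphisms of complexes
$$\Hom_{G_{\0}}(V,\ind_{B}^{G}I^{\bullet})\cong\Hom_{G}(P_{G}(V),\ind_{B}^{G}I^{\bullet})\cong\Hom_{B}(P_{G}(V),I^{\bullet}).$$
Now take cohomology, noting that $\Hom_{G_{\0}}(V,-)$ is exact since $G_{\0}$ is reductive.
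\end{proof}

\subsection{The ordinary BBW theorem} Set $V(\gamma)=\ind_{B_{\0}}^{G_{\0}}\gamma$. This module is zero unless $\gamma\in X_{+}$, and the $V(\gamma)$ with $\gamma\in X_{+}$ are the distinct simple $G_{\0}$-modules. For $\gamma\in\Cbar$ and $w\in W_{\0}$, the BBW theorem \cite[II 5.5 Corollary]{Jan} says that $R^{n}\ind_{B_{\0}}^{G_{\0}}(w\cdot\gamma)$ is $V(\gamma)$ if $n=l(w)$, and is zero otherwise. By Lemma~\ref{L:reciprocity} for the pair $(G_{\0},B_{\0})$, this means that for $\tau\in X_{+}$ and $\xi\in w\cdot\Cbar$,
\begin{equation}\label{E:Bott}
\dim\Ext^{n}_{B_{\0}}(V(\tau),\xi)=
\begin{cases} 1 & \text{if $n=l(w)$ and $\xi=w\cdot\tau$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\section{A Filtration Construction}

\subsection{} The passage from $(G,B)$ to $(G_{\0},B_{\0})$ rests on the following piece of linear algebra.

\begin{proposition}\label{P:filtration} Let $V$ be a finite-dimensional $G_{\0}$-module and $d=\dim E$. There are $B$-submodules $0=Y_{-1}\subseteq Y_{0}\subseteq\dots\subseteq Y_{d}=P_{G}(V)$ such that
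$$Y_{j}/Y_{j-1}\cong P_{B}(\Lambda^{j}(E)\otimes V).$$
\end{proposition}

\begin{proof} Let $V_{j}\subseteq P_{G}(V)$ be the span of the elements $x_{1}\cdots x_{i}\otimes v$ with $0\leq i\leq j$, $x_{k}\in\fg_{\1}$ and $v\in V$. This space is stable under $G_{\0}$, and hence under $\fg_{\0}$. It is zero for $j<0$ and equals $P_{G}(V)$ for large $j$. Set $Y_{j}=U(\fb)V_{j}$, which is a $B$-submodule, and consider the $B_{\0}$-homomorphism
$$\fg_{\1}^{\otimes j}\otimes V\longrightarrow Y_{j}/Y_{j-1},\qquad
x_{1}\otimes\dots\otimes x_{j}\otimes v\longmapsto x_{1}\cdots x_{j}\otimes v+Y_{j-1}.$$
Its image generates $Y_{j}/Y_{j-1}$ over $U(\fb)$. It is alternating in the $x_{k}$, because $x_{k}x_{k+1}+x_{k+1}x_{k}\in\fg_{\0}$ and so
$$x_{1}\cdots x_{k-1}(x_{k}x_{k+1}+x_{k+1}x_{k})x_{k+2}\cdots x_{j}\otimes v\ \in\ x_{1}\cdots x_{k-1}V_{j-k-1}\subseteq V_{j-2}.$$
It vanishes when $x_{1}\in\fb_{\1}$, since $\fb_{\1}V_{j-1}\subseteq Y_{j-1}$, and therefore when any $x_{k}$ lies in $\fb_{\1}$. So it factors through $\Lambda^{j}(E)\otimes V$, and by adjunction we obtain a surjection of $B$-modules
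$$\pi_{j}:P_{B}(\Lambda^{j}(E)\otimes V)\twoheadrightarrow Y_{j}/Y_{j-1}.$$
In particular $Y_{j}=Y_{j-1}$ for $j>d$, so $Y_{d}=P_{G}(V)$. By (\ref{E:dim}), the dimensions of the domains of $\pi_{0},\dots,\pi_{d}$ add up to
$$\sum_{j=0}^{d}2^{\dim\fb_{\1}}\binom{d}{j}\dim V=2^{\dim\fg_{\1}}\dim V=\dim P_{G}(V).$$
The dimensions of their targets have the same sum, so each $\pi_{j}$ is an isomorphism.
\end{proof}

\section{Generic Behavior}

\subsection{The main theorem}\label{SS:main} For a $B$-module $M$, let $\widetilde{M}$ denote the $B_{\0}$-module $M\otimes\Lambda^{\bullet}(E^{*})$.

\begin{theorem}\label{T:main} Let $M$ be a finite-dimensional $B$-module and $w\in W_{\0}$. Suppose that $\wt(\widetilde{M})\subseteq w\cdot\Cbar$. Then $R^{n}\ind_{B}^{G}M=0$ for $n\neq l(w)$, and
$$(R^{l(w)}\ind_{B}^{G}M)|_{G_{\0}}\cong\bigoplus_{\tau\in X_{+}}V(\tau)^{\oplus\dim\widetilde{M}_{w\cdot\tau}}.$$
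\end{theorem}

\begin{proof} We use twice the following consequence of the long exact sequence. If one argument of $\Ext^{\bullet}$ has a finite filtration, and for each factor $\Ext^{\bullet}$ is concentrated in degree $l(w)$, then the same is true for the whole module and the dimensions in degree $l(w)$ add.

Fix $\tau\in X_{+}$ and let $V=V(\tau)$. By Proposition~\ref{P:filtration} and (\ref{E:Shapiro}),
$$\Ext^{n}_{B}(Y_{j}/Y_{j-1},M)\cong\Ext^{n}_{B_{\0}}(\Lambda^{j}(E)\otimes V,M)\cong\Ext^{n}_{B_{\0}}(V,M\otimes\Lambda^{j}(E^{*})).$$
The $B_{\0}$-composition factors of $M\otimes\Lambda^{j}(E^{*})$ are its weights, and these lie in $w\cdot\Cbar$. By (\ref{E:Bott}), the displayed group is zero for $n\neq l(w)$, and has dimension $\dim(M\otimes\Lambda^{j}(E^{*}))_{w\cdot\tau}$ for $n=l(w)$.

It follows that $\Ext^{n}_{B}(P_{G}(V),M)$ is zero for $n\neq l(w)$, and has dimension $\dim\widetilde{M}_{w\cdot\tau}$ for $n=l(w)$. By Lemma~\ref{L:reciprocity}, this dimension is the multiplicity of $V(\tau)$ in the completely reducible $G_{\0}$-module $R^{n}\ind_{B}^{G}M$.
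\end{proof}

One may also allow $B_{\0}$ to be a parabolic subgroup containing a Borel subgroup $B'$, as in \cite[Example 4.2.3]{GN}. Define $V(\gamma)$ using $B'$. The only change to the proof is to insert the isomorphism $\Ext^{n}_{B_{\0}}(V,N)\cong\Ext^{n}_{B'}(V,N)$, valid for all $B_{\0}$-modules $N$ \cite[II 4.7]{Jan}.

\subsection{Kempf's vanishing theorem for BBW parabolics} From now on $B=F\ltimes U$ is a BBW parabolic with Levi factor $F$, where $F_{\0}=T_{\0}$ and $\ff=\operatorname{Lie}F$. The simple $F$-modules $L_{\ff}(\lambda)$ are labelled so that $\lambda$ is a weight of $L_{\ff}(\lambda)$, and are inflated to $B$. The data of \cite[Sections 5.2, 5.3]{GN} can be defined by\footnote{In \cite[Definition 5.2.1]{GN} the exterior algebra is written $\Lambda^{\bullet}((\fg/\fb)^{*})$. We read this as $\Lambda^{\bullet}((\fg_{\1}/\fb_{\1})^{*})$, which is what appears there in the definition of $\Omega(w)$ and in the proofs.}
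\begin{equation}\label{E:m}
\sum_{\gamma\in X}m_{\gamma,w}\,e^{\gamma}=\big(\ch L_{\ff}(\lambda)\big)\ w^{-1}\big(\ch\Lambda^{\bullet}(E^{*})\big),
\end{equation}
$$\Gamma(\lambda,w)=\{\gamma:\ m_{\gamma,w}\neq 0\},\qquad \Omega(w)=\{\lambda:\ \Gamma(\lambda,w)\subseteq\Cbar\}.$$
A weight $\lambda$ is {\em very dominant} if $\Gamma(\lambda,1)\subseteq X_{+}$. Taking $w=1$ and $M=L_{\ff}(\lambda)$ in Theorem~\ref{T:main} gives \cite[Theorem 5.2.2]{GN}.

\begin{corollary}\label{C:Kempf} If $\lambda$ is very dominant, or more generally if $\lambda\in\Omega(1)$, then $R^{n}\ind_{B}^{G}L_{\ff}(\lambda)=0$ for $n>0$, and
$$(\ind_{B}^{G}L_{\ff}(\lambda))|_{G_{\0}}\cong\bigoplus_{\gamma\in\Gamma(\lambda,1)}V(\gamma)^{\oplus m_{\gamma,1}}.$$
\end{corollary}

\subsection{The BBW theorem for BBW parabolics} Extend the dot action linearly to ${\mathbb Z}[X]$ by $w\cdot e^{\mu}=e^{w\cdot\mu}$. For general $w$ the module being induced is $L_{\ff}(w\cdot\lambda)$, so we set
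\begin{equation}\label{E:mprime}
\sum_{\gamma\in X}m'_{\gamma,w}\,e^{\gamma}=\big(w^{-1}\cdot\ch L_{\ff}(w\cdot\lambda)\big)\ w^{-1}\big(\ch\Lambda^{\bullet}(E^{*})\big),
\end{equation}
and define $\Gamma'(\lambda,w)$ and $\Omega'(w)$ from these numbers as before. The identification of weights made in the proof of \cite[Theorem 5.3.1]{GN} is
\begin{equation}\label{E:ident}
\ch L_{\ff}(w\cdot\lambda)=w\cdot\ch L_{\ff}(\lambda).
\end{equation}
When it holds the primes can be erased, and the following is exactly the statement printed there.

\begin{theorem}\label{T:BBW} If $w\in W_{\0}$ and $\lambda\in\Omega'(w)$, then
$$(R^{n}\ind_{B}^{G}L_{\ff}(w\cdot\lambda))|_{G_{\0}}\cong
\begin{cases}
\bigoplus_{\gamma\in\Gamma'(\lambda,w)}V(\gamma)^{\oplus m'_{\gamma,w}} & \text{if $n=l(w)$,}\\
0 & \text{if $n\neq l(w)$.}
\end{cases}$$
\end{theorem}

\begin{proof} Let $M=L_{\ff}(w\cdot\lambda)$. Since $w^{-1}\cdot(\mu+\sigma)=w^{-1}\cdot\mu+w^{-1}\sigma$, the right side of (\ref{E:mprime}) is $w^{-1}\cdot\ch\widetilde{M}$. Thus $m'_{\gamma,w}=\dim\widetilde{M}_{w\cdot\gamma}$, and $\lambda\in\Omega'(w)$ says that $\wt(\widetilde{M})\subseteq w\cdot\Cbar$. Apply Theorem~\ref{T:main}, recalling that $V(\gamma)=0$ for $\gamma\notin X_{+}$.
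\end{proof}

\subsection{} We next check that Theorem~\ref{T:BBW} covers all large weights, and that the primes are needed.

\begin{proposition}\label{P:large} There is a constant $c$, depending only on $G$ and $B$, such that the following hold whenever $w\in W_{\0}$ and $\langle\lambda,\alpha^{\vee}\rangle\geq c$ for all simple roots $\alpha$ of $G_{\0}$.
\begin{itemize}
\item[(a)] The weight $\lambda$ lies in both $\Omega(w)$ and $\Omega'(w)$.
\item[(b)] The formula of Theorem~\ref{T:BBW} remains true without primes if and only if (\ref{E:ident}) holds.
\end{itemize}
\end{proposition}

\begin{proof} The module $L_{\ff}(\nu)$ is generated by a vector of weight $\nu$, so its weights lie in $\nu+\wt(\Lambda^{\bullet}(\ff_{\1}))$. Hence $\Gamma(\lambda,w)$ and $\Gamma'(\lambda,w)$ lie in $\lambda+S$, for a finite set $S$ independent of $\lambda$ and $w$. For large $c$ both are contained in $X_{+}$, which gives (a). The $V(\gamma)$ that occur are then distinct simple modules, so the two formulas agree if and only if (\ref{E:m}) and (\ref{E:mprime}) are equal. As ${\mathbb Z}[X]$ is a domain, this is equivalent to (\ref{E:ident}).
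\end{proof}

\subsection{Example: $G=Q(n)$} Here $\ch L_{\ff}(\lambda)=2^{\lceil h(\lambda)/2\rceil}e^{\lambda}$, where $h(\lambda)$ is the number of nonzero coordinates of $\lambda$ (cf. \cite[Section 6]{BruKl}). Therefore $\Omega'(w)=\Omega(w)$, $\Gamma'(\lambda,w)=\Gamma(\lambda,w)$, and
$$m'_{\gamma,w}=\frac{\dim L_{\ff}(w\cdot\lambda)}{\dim L_{\ff}(\lambda)}\,m_{\gamma,w}.$$
So \cite[Theorem 5.3.1]{GN} holds under its printed hypothesis once this factor is inserted.

The factor need not be $1$. For $Q(2)$, with positive root $\alpha$, one has $\ch\Lambda^{\bullet}(E^{*})=1+e^{-\alpha}$. Take $\lambda=0$ and $w=s_{\alpha}$. Then $\Gamma(0,s_{\alpha})=\{0,\alpha\}$, so $0\in\Omega(s_{\alpha})$, and $s_{\alpha}\cdot 0=-\alpha$. Theorem~\ref{T:BBW} gives
$$(R^{1}\ind_{B}^{G}L_{\ff}(-\alpha))|_{G_{\0}}\cong[V(0)\oplus V(\alpha)]^{\oplus 2}.$$
This has dimension $8$, in agreement with Brundan's calculation for $Q(2)$ and Serre duality \cite[Lemma 4.4, Theorem 5.1]{Bru}. The formula without primes gives dimension $4$. The discrepancy also occurs arbitrarily far from the walls. For $Q(3)$, $\lambda=(a,0,-a)$ with $a>0$, and $w=s_{\epsilon_{1}-\epsilon_{2}}$, one has $w\cdot\lambda=(-1,a+1,-a)$, and the factor is again $2$.

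\subsection{Summary} Theorem 5.2.2 of \cite{GN} is Corollary~\ref{C:Kempf}. Theorem 5.3.1 of \cite{GN}, stated with the weights of the module that is induced, is Theorem~\ref{T:BBW}, and it holds for every BBW parabolic and every $w$. Outside type $Q$, and for $w\neq 1$, the sets $\Omega(w)$ and $\Omega'(w)$ may differ within a bounded distance of the walls. We make no claim about vanishing for $\lambda\in\Omega(w)\setminus\Omega'(w)$. For such weights (\ref{E:ident}) fails, so the argument of \cite{GN} does not apply to them either.

\end{document}
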